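\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ov}{\overline}
\newcommand{\td}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[A short proof of the threshold for the 3D Couette flow]
{A short proof of the Sobolev stability threshold for the 3D Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
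Wei and Zhang proved that the Couette flow in $\T\times\R\times\T$ is stable
under perturbations of size $c_0\nu$ in $H^2$, where $\nu=\mathrm{Re}^{-1}$.
We give a short proof of their theorem, with all of its estimates, by one
contraction argument around the Couette flow itself. An exponential Fourier
weight turns the analytic smoothing due to the viscosity into a damping of the
nonzero modes, and this damping absorbs the streak for all time. The proof also
improves the decay of the nonzero modes from $e^{-2\nu^{1/3}t}$ to
$e^{-c\sqrt{\nu t^3}}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the incompressible Navier--Stokes equations
\begin{equation}\label{eq:NS}
\pa_tv-\nu\Delta v+v\cdot\na v+\na p=0,\qquad \na\cdot v=0,
\end{equation}
for $(x,y,z)\in\Omega=\T\times\R\times\T$, where $\T=\R/\Z$ and the viscosity
$\nu\in(0,1)$ is the inverse of the Reynolds number. The Couette flow $(y,0,0)$
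is a steady solution. Let $\PP$ be the Leray projection and $e_1=(1,0,0)$. After
elimination of the pressure, the system for $u=v-(y,0,0)$ is
\begin{equation}\label{eq:u}
\cL u=-\PP(u\cdot\na u),\qquad \na\cdot u=0,\qquad u(0)=u_0,
\end{equation}
with the linearized operator
\[
\cL u=\pa_tu-\nu\Delta u+y\pa_xu+u^2e_1-2\na\Delta^{-1}\pa_xu^2 .
\]

Although the Couette flow has no growing mode at any Reynolds number
\cite{Kel,Rom}, small disturbances make it turbulent in experiments. The
explanation proposed by Kelvin \cite{Kel} is that its basin of attraction
shrinks as $\nu\to0$. In the quantitative form of this problem \cite{TTR,BGM},
one fixes a norm and looks for the least exponent $\beta$, the \emph{transition
threshold}, such that $\|u_0\|\ll\nu^\beta$ implies stability. Formal asymptotics
predict $\beta=1$ \cite{Cha}. On $\Omega$ the following bounds are known:
\begin{itemize}
\item $\beta\le1$ in Gevrey classes, by Bedrossian, Germain and Masmoudi
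\cite{BGM1};
\item $\beta\le\frac32$ in $H^\sigma$ for $\sigma>\frac92$, by the same authors
\cite{BGM3};
\item $\beta\le1$ in $H^2$, by Wei and Zhang \cite{WZ}.
\end{itemize}
The last result has counterparts in a channel with no-slip walls, due to Chen,
Wei and Zhang \cite{CWZ}, and in $\T\times\R^2$ under a condition on the low
frequencies, due to Chen, Yang and Yu \cite{CYY}.

We denote the zero mode and the nonzero modes of a function by
\[
\ov f=\int_\T f\,dx,\qquad f_{\neq}=f-\ov f .
\]
The difficulty at $\beta=1$ is that the \emph{streak} $\ov u^1$ grows to a size
independent of $\nu$. The proofs in \cite{WZ,CWZ,CYY} therefore linearize around
the flow $(y+\ov u^1(t,y,z),0,0)$. Our purpose is to show that this can be
avoided, and so to give a short, self-contained proof of the theorem of Wei and
Zhang.

\begin{Theorem}\label{thm:main}
There are absolute constants $c_0,c,C>0$ with the following property. Let
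$\nu\in(0,1)$, and let $u_0$ be divergence free with $\|u_0\|_{H^2}\le c_0\nu$.
Then \eqref{eq:u} has a unique global solution $u\in C([0,\infty);H^2)$, and for
all $t\ge1$,
\begin{align}
&\nu\|\ov u(t)\|_{H^4}+\|\pa_t\ov u(t)\|_{H^2}
+\nu e^{2\nu^{1/3}t}\|\pa_xu(t)\|_{H^3}\le C\|u_0\|_{H^2},\label{eq:main1}\\
&\|\ov u^2(t)\|_{H^2}+\|\ov u^3(t)\|_{H^1}
+e^{2\nu^{1/3}t}\big(\|u^2_{\neq}(t)\|_{H^2}
+\|(\pa_x^2+\pa_z^2)u^3_{\neq}(t)\|_{L^2}\big)\le C\|u_0\|_{H^2}.\label{eq:main2}
\end{align}
Both estimates remain true with $e^{c\sqrt{\nu t^3}}$ in place of
$e^{2\nu^{1/3}t}$.
\end{Theorem}

A few comments relate the theorem and its proof to earlier work.

\begin{itemize}
\item[1.] The estimates \eqref{eq:main1} and \eqref{eq:main2} are those of
\cite[Theorem 1.1]{WZ}. The last sentence of the theorem is stronger, since
$\sqrt{\nu t^3}=(\nu^{1/3}t)^{3/2}$, and to our knowledge it is new.

\item[2.] The proof in \cite{WZ} is a bootstrap on five energy functionals. It
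straightens the streak by a change of coordinates, establishes space-time
estimates for two operators with variable coefficients, introduces an unknown
adapted to the streak, and corrects that unknown by means of two auxiliary
equations. None of these steps is needed here. We use one norm, one linear
estimate read off from the explicit solution of $\cL w=0$, and one bilinear
estimate. The $H^3$ and $H^4$ bounds need no energy estimates of their own.

\item[3.] We keep three ideas of \cite{WZ}: to measure $\Delta u^2$ together with
$(\pa_x^2+\pa_z^2)u^3$, to use that the streak grows at most linearly in $H^2$,
and to exploit through anisotropic product inequalities that $\pa_y$ comes with
the factor $u^2$ in $u\cdot\na u$. No result of \cite{WZ} is used.

\item[4.] Our weight combines known devices. Exponential Fourier weights were
used by Foias and Temam \cite{FT} to prove analyticity for the Navier--Stokes
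equations, and Lemari\'e-Rieusset \cite{LR} inserted the weight
$e^{\sqrt t|\xi|}$ in a fixed point argument of Fujita--Kato type \cite{FK}.
Morimoto and Xu \cite{MX1,MX2} adapted exponential weights to the free transport
in kinetic equations. The quadratic form in our exponent has the shape of
H\'erau's time-weighted functional \cite{Her}. The resulting damping is a
Fourier version of the complex deformation used for analytic shear flows, for
which see \cite{JW}. What we add is the observation that the analyticity created
by the viscosity gives enough damping to balance the lift-up effect.

\item[5.] The argument relies on the Fourier transform in $y$, and it does not
cover the channel treated in \cite{CWZ}.
\end{itemize}

\medskip
\noindent{\bf Notations.} We write $A\lesssim B$ if $A\le CB$ with an absolute
constant $C$, and $A\sim B$ if also $B\lesssim A$. Superscripts on vector fields
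denote components. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $L^2L^2$ means
$L^2((0,\infty)\times\Omega)$. The frequency is
\[
\xi=(\xi_1,\xi_2,\xi_3)=(k,\eta,l)\in2\pi\Z\times\R\times2\pi\Z,
\]
so $k$ and $l$ have modulus at least $1$ unless they vanish. The measure $d\xi$
is normalized so that $\|\wh f\|_{L^2}=\|f\|$ and $\wh{fg}=\wh f*\wh g$. A
function of $\xi$ is identified with the Fourier multiplier that it defines. In
particular, we use
\[
\La=(1+|\xi|^2)^{\frac12},\qquad \La_h=(1+k^2+l^2)^{\frac12},
\]
\[
\La_x=(1+k^2)^{\frac12},\qquad \La_y=(1+\eta^2)^{\frac12},\qquad
\La_z=(1+l^2)^{\frac12},
\]
and $\|f\|_{H^s}=\|\La^sf\|$. Inequalities between diagonal matrices are
understood entry by entry.

\section{Main ingredients of the proof}

\subsection{Linear effects}

The Fourier transform turns $\pa_t+y\pa_x$ into $\pa_t-k\pa_\eta$, which is the
derivative along the \emph{characteristics} $\xi(t)=(k,\eta_0-kt,l)$. When a
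characteristic is fixed, we abbreviate $f(t,\xi(t))$ to $f(t)$. The equation
$\cL w=F$ then becomes
\begin{equation}\label{eq:ode}
\frac{d}{dt}\wh w+\nu|\xi|^2\wh w+\wh w^2e_1-\frac{2k\xi}{|\xi|^2}\wh w^2=\wh F .
\end{equation}
It gives $(\frac d{dt}+\nu|\xi|^2)(\xi\cdot\wh w)=\xi\cdot\wh F$, so $w$ is
divergence free if $w(0)$ and $F$ are.

For $F=0$ the solution is explicit, as has been known since \cite{Kel}. Let
$0\le s\le t$ and $E=\exp(-\nu\int_s^t|\xi(\sigma)|^2d\sigma)$. If $k=0$, then
\begin{equation}\label{eq:sol0}
\wh w(t)=E\big(\wh w(s)-(t-s)\wh w^2(s)e_1\big),
\end{equation}
where the factor $t-s$ is the lift-up effect \cite{EP}. If $k\neq0$, put
$q=|\xi(s)|^2\wh w^2(s)$. Since $\frac d{dt}|\xi|^2=-2k\eta$, we find
\begin{equation}\label{eq:sol1}
|\xi(t)|^2\wh w^2(t)=Eq,\qquad
\wh w^3(t)=E\Big(\wh w^3(s)+2klq\int_s^t\frac{d\sigma}{|\xi(\sigma)|^4}\Big),
\end{equation}
and $k\wh w^1=-\eta\wh w^2-l\wh w^3$. We also note that every divergence-free
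field $a\in L^2$ satisfies
\begin{equation}\label{eq:mean}
\wh a^2(0,\eta,0)=0\quad\text{for a.e. }\eta .
\end{equation}

\subsection{Nonlinear interaction and the streak}

For a vector field $a$, let $\td a=a-\ov a^1e_1$ be the field with its streak
removed. Then
\begin{equation}\label{eq:split}
\begin{gathered}
a\cdot\na b=\td a\cdot\na\td b+G(a,b)+(\ov a\cdot\na\ov b^1)e_1,\\
G(a,b)=\ov a^1\pa_xb_{\neq}+(a_{\neq}\cdot\na\ov b^1)e_1 .
\end{gathered}
\end{equation}
The term $G$ has no zero mode. It describes the action of the streak on the
nonzero modes, and it is the main obstacle.

The following count motivates our weight; the proof does not rely on it. Let
$\nu^{-1/3}\le t\le\nu^{-1}$ and $r=\sqrt{\nu t}$. By \eqref{eq:sol0}, the streak
has size $c_0r^2$. By this time the viscosity has made the solution analytic in
a strip of width about $r$, so a derivative costs $r^{-1}$. The term $G$
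transfers $u^3$ to $\Delta u^2$ with the derivatives $\pa_x\pa_y$, and hence acts
like a growth rate $c_0r|k|$. For small $\nu$, this eventually exceeds the usual
enhanced dissipation rate $\nu^{1/3}$. But analyticity also allows the shift
$y\mapsto y-ir\operatorname{sgn}k$, which changes the transport term $iky$ into
$iky+r|k|$. This damping has the same order as the growth, without the small
factor $c_0$.

\subsection{The exponential weight}

Our weight is $e^\phi$, where
\begin{equation}\label{eq:phi}
\phi(t,\xi)=\sqrt{1+Q(t,\xi)},\qquad
Q(t,\xi)=\nu t\Big(|\xi|^2+tk\eta+\frac3{10}t^2k^2\Big).
\end{equation}
Conjugating \eqref{eq:ode} by $e^\phi$ replaces the dissipation $\nu|\xi|^2$ by
\begin{equation}\label{eq:D}
D(t,\xi)=\nu|\xi|^2-(\pa_t-k\pa_\eta)\phi .
\end{equation}
We also need two functions of time,
\[
m(t)=\min(1+t,\nu^{-1}),\qquad \mu(t)=\min\big(1,t^{-1}+\sqrt{\nu t}\,\big),
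\qquad \mu(0)=1 .
\]
The first measures the growth of the streak, and $\mu^{-1}$ will be the cost of
one $y$-derivative of $u^1_{\neq}$ or $u^3_{\neq}$. The inequality
\eqref{eq:balance} below is the precise form of the balance just described.

\begin{Lemma}\label{lem:weight}
For all $t\ge0$ and all frequencies $\xi,\xi'$,
\begin{gather}
\phi\sim1+\sqrt{\nu t}\,|\xi|+\sqrt{\nu t^3}\,|k|,\qquad
\phi(t,\xi+\xi')\le\phi(t,\xi)+\phi(t,\xi'),\label{eq:sub}\\
D\ge\frac12\nu|\xi|^2,\qquad
D\gtrsim\frac{\nu t^2|k|}{1+\sqrt{\nu t^3}},\label{eq:damp}\\
\mu^{-1}\le m,\qquad D\gtrsim\frac{\nu m}{\mu}|k| .\label{eq:balance}
\end{gather}
\end{Lemma}

\begin{proof}
We have
\[
Q=\nu t\Big(k^2+l^2+\big(\eta+\tfrac12tk\big)^2+\tfrac1{20}t^2k^2\Big)
\sim\nu t(|\xi|^2+t^2k^2).
\]
In particular $\sqrt Q$ satisfies the triangle inequality in $\xi$, and
\eqref{eq:sub} follows.

Differentiation gives $(\pa_t-k\pa_\eta)Q=\nu(|\xi|^2-\frac1{10}t^2k^2)$, so
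\[
D=\Big(1-\frac1{2\phi}\Big)\nu|\xi|^2+\frac{\nu t^2k^2}{20\phi}
\ge\frac12\nu|\xi|^2+\frac{\nu t^2k^2}{20\phi}.
\]
Let $k\ne0$. If $|\xi|\ge t|k|$, the first term on the right is at least
$\frac12\nu t^2|k|$. If $|\xi|<t|k|$, then $\phi\lesssim|k|(1+\sqrt{\nu t^3})$
and we use the second term. This proves \eqref{eq:damp}.

For \eqref{eq:balance} we apply \eqref{eq:damp} in three ranges of time. If
$t\le1$, then $\mu=1\le m\le2$ and $D\ge\frac12\nu|k|$. If $1\le t\le\nu^{-1}$,
then $\mu^{-1}\le t\le m\le2t$ and $\mu\ge\frac12(t^{-1}+\sqrt{\nu t})$, so
$\nu m/\mu\le4\nu t^2/(1+\sqrt{\nu t^3})$. If $t\ge\nu^{-1}$, then $\mu=\nu m=1$
and $D\gtrsim\sqrt{\nu t}\,|k|\ge|k|$.
\end{proof}

\subsection{Energy functional}

Let $\rho(t,\xi)=\La_h+\mu(t)|\eta|$, and define the matrix symbol
\begin{equation}\label{eq:M}
M(t,\xi)=
\begin{cases}
\diag\big(\La_x\rho,\ \La^2,\ \La_h\rho\big),&k\ne0,\\[2pt]
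\diag\big(m^{-1}\La^2,\ \La^2,\ \La_h\La+m^{-1}\La^2\big),&k=0.
\end{cases}
\end{equation}
We measure solutions and forces by
\[
\|u\|_X=\sup_{t\ge0}\|Me^\phi u(t)\|+\|D^{\frac12}Me^\phi u\|_{L^2L^2},\qquad
\|F\|_Y=\|D^{-\frac12}Me^\phi F\|_{L^2L^2}.
\]
Let $X$ be the space of real divergence-free fields $u\in C([0,\infty);L^2)$ with
$\|u\|_X<\infty$. The entries of $Me^\phi$ are at least $\nu$, so $X$ is complete
by Fatou's lemma.

To describe what $M$ controls, put
\[
S=\diag(S_1,S_2,S_3)=\diag(\La_x,\La,\La_h).
\]
Note that $\La_x\le S_i$ for all $i$, and $\La_z\le S_i$ for $i=2,3$. Since
$\max(\La_h,\mu\La)\le\rho\le2\La$ and $\mu^{-1}\le m$, every vector field $a$
satisfies
\begin{align}
\|\La^2a^2\|+\|\La_hS\td a\|+\|\La\La_h\ov a^3\|&\lesssim\|Ma\|,\label{eq:M1}\\
\|\La Sa_{\neq}\|&\lesssim\mu^{-1}\|Ma\|,\label{eq:M2}\\
\|\La^2\ov a\|+\|\La Sa\|&\lesssim m\|Ma\|.\label{eq:M3}
\end{align}
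These bounds may of course be applied to the image of $a$ under any scalar
Fourier multiplier.

The theorem rests on two estimates, which are proved in Sections
\ref{sec:linear} and \ref{sec:nonlinear}.

\begin{Proposition}\label{prop:linear}
Let $w_0\in H^2$ and $F$ be real and divergence free, with $\|F\|_Y<\infty$. Then
the solution of $\cL w=F$, $w(0)=w_0$ given by \eqref{eq:ode} belongs to $X$, and
\[
\|w\|_X\le C_1\big(\|w_0\|_{H^2}+\|F\|_Y\big)
\]
with an absolute constant $C_1$.
\end{Proposition}

\begin{Proposition}\label{prop:bilinear}
There is an absolute constant $C_2$ such that for all $a,b\in X$,
\[
\|\PP(a\cdot\na b)\|_Y\le C_2\nu^{-1}\|a\|_X\|b\|_X .
\]
\end{Proposition}

\subsection{Proof of Theorem \ref{thm:main}}

Besides the two propositions, we use the product inequality \eqref{eq:P1} and
Lemma \ref{lem:zero}, both proved below.

\smallskip
{\bf Step 1. Existence.} Let $\ve=\|u_0\|_{H^2}$ and $c_0=(8C_1^2C_2)^{-1}$. Map
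$a\in X$ to the solution of $\cL w=-\PP(a\cdot\na a)$, $w(0)=u_0$. By
Propositions \ref{prop:linear} and \ref{prop:bilinear}, this map preserves the
ball $\|a\|_X\le2C_1\ve$, and its Lipschitz constant there is at most
$4C_1^2C_2\ve/\nu\le\frac12$. Its fixed point is a global solution of
\eqref{eq:u} with
\begin{equation}\label{eq:bound}
\sup_{t\ge0}\|Me^\phi u(t)\|\le\|u\|_X\le2C_1\ve .
\end{equation}

\smallskip
{\bf Step 2. Regularity and uniqueness.} By \eqref{eq:P1}, the inequality
$\La_z|k|\le|\xi|\La_x$ and \eqref{eq:M3},
\[
\|u\cdot\na u\|_{H^1}
\lesssim\|\La\La_xu^1\|\|\La\La_z\pa_xu\|
+\sum_{j=2,3}\|\La\La_zu^j\|\|\La\La_x\pa_ju\|
\lesssim m^2\|Mu\|\|\na Mu\| .
\]
The right side is square integrable in time. In the variables $(x-ty,y,z)$ and
on a bounded time interval, $\cL$ is a uniformly parabolic operator, with
coefficients depending only on $t$, plus a bounded Fourier multiplier. The usual
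parabolic estimate therefore gives $u\in C([0,\infty);H^2)$. If $w$ is the
difference between $u$ and another solution in $C([0,T];H^2)$, the energy
estimate gives
\[
\frac12\frac d{dt}\|w\|^2+\nu\|\na w\|^2
\le\|w\|^2+\|\na u\|_{L^3}\|w\|_{L^6}\|w\| ,
\]
and $w=0$ by the Sobolev and Gronwall inequalities. Finally, by \eqref{eq:bound}
and \eqref{eq:sub}, $u$ is locally bounded on $(0,\infty)$ in every $H^s$. By
interpolation it is continuous there in every $H^s$.

\smallskip
{\bf Step 3. The estimates.} Let $t\ge1$, so that $\nu m\le\min(1,2\nu t)$. By
\eqref{eq:sub} there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:gain}
\nu m\La^2\lesssim\phi^2\lesssim e^{\phi/2}\quad\text{for all }\xi,\qquad\quad
e^{2\nu^{1/3}t}\lesssim e^{c\sqrt{\nu t^3}}\le e^{\phi/2}\quad\text{for }k\ne0 .
\end{equation}
Thus \eqref{eq:main2}, with either exponential factor, follows from
\eqref{eq:M1} and \eqref{eq:bound}. Next, \eqref{eq:gain} and \eqref{eq:M3} give
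\[
\nu\|\ov u\|_{H^4}+\nu e^{c\sqrt{\nu t^3}}\|\pa_xu\|_{H^3}
\lesssim m^{-1}\big(\|\La^2e^\phi\ov u\|+\|\La Se^\phi u\|\big)\lesssim\ve .
\]
It remains to bound
\[
\pa_t\ov u=\nu\Delta\ov u-\ov u^2e_1-\PP\,\ov{u\cdot\na u}
\]
in $H^2$. The first two terms have just been estimated. For the third, we use
Lemma \ref{lem:zero} with $A=e^{\phi/2}$, and twice the bound
$\La\lesssim(\nu m)^{-1/2}e^{\phi/2}$:
\begin{align*}
\|\ov{u\cdot\na u}\|_{H^2}
&\lesssim(\nu m)^{-\frac12}\|\La e^{\phi/2}\,\ov{u\cdot\na u}\|
\lesssim(\nu m)^{-\frac12}m\|Me^{\phi/2}u\|\|\na Me^{\phi/2}u\|\\
&\lesssim\nu^{-1}\|Me^\phi u\|^2\lesssim\ve .
\end{align*}
This proves \eqref{eq:main1} with either exponential factor. \qed

\section{Weighted estimates of the linearized equation}\label{sec:linear}

\subsection{Estimates along a characteristic}

Fix a characteristic with $\xi\ne0$, and write
\[
I(s,t)=\int_s^tD(\sigma)\,d\sigma,\qquad 0\le s\le t .
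\]
The weight $e^\phi$ will supply the factor $e^{-I}$. It is therefore enough to
show that every other source of growth costs at most a factor $1+I$.

\begin{Lemma}\label{lem:rho}
If $k\ne0$, then $\rho(t)\lesssim(1+I(s,t))\rho(s)$.
\end{Lemma}

\begin{proof}
Let $I=I(s,t)$. Since $\mu(t)\le\mu(s)+\sqrt{\nu(t-s)}$ and
$\eta(t)=\eta(s)-(t-s)k$,
\[
\rho(t)\le\rho(s)+\sqrt{\nu(t-s)}\,|\eta(s)|+\mu(t)(t-s)|k| .
\]
As $\eta(\sigma)$ is affine, \eqref{eq:damp} gives
\[
\nu(t-s)\eta(s)^2\le4\nu\int_s^t\eta(\sigma)^2d\sigma\le8I .
\]
It also gives $\sqrt{\nu\sigma}\lesssim D(\sigma)$ for $\sigma\ge\nu^{-1/3}$,
while $\int_0^{\nu^{-1/3}}\sqrt{\nu\sigma}\,d\sigma=\frac23$. Hence
\[
\mu(t)(t-s)\le1+\sqrt{\nu t}\,(t-s)
\le1+\frac32\int_s^t\sqrt{\nu\sigma}\,d\sigma\lesssim1+I .
\]
The lemma follows because $\rho(s)\ge|k|\ge1$.
\end{proof}

\begin{Lemma}\label{lem:prop}
Let $\wh w$ solve \eqref{eq:ode} on $[s,t]$ with $\wh F=0$ and
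$\xi\cdot\wh w=0$. Then
\[
|(Me^\phi\wh w)(t)|\lesssim e^{-I(s,t)/2}\,|(Me^\phi\wh w)(s)| .
\]
\end{Lemma}

\begin{proof}
Let $I=I(s,t)$. By \eqref{eq:D}, $e^{\phi(t)-\phi(s)}E=e^{-I}$. So it suffices to
prove
\begin{equation}\label{eq:poly}
|(M\wh w)(t)|\lesssim(1+I)E\,|(M\wh w)(s)| .
\end{equation}

Suppose that $k=0$. Then $\xi$ is constant and $M$ is nonincreasing in time, so
only the lift-up term in \eqref{eq:sol0} needs attention. If $l=0$, it vanishes,
because $\eta\wh w^2=0$. If $l\ne0$, then $D\ge\nu/2$, and
\[
\frac{t-s}{m(t)}\La^2|\wh w^2(s)|\le\big(1+\nu(t-s)\big)\La^2|\wh w^2(s)|
\le(1+2I)\,|(M\wh w)(s)| .
\]

Suppose that $k\ne0$, so that $\La\sim|\xi|$. The second component of
\eqref{eq:poly} is immediate from \eqref{eq:sol1}. For the third, Lemma
\ref{lem:rho} gives
$\rho(t)\lesssim(1+I)\rho(\sigma)\lesssim(1+I)|\xi(\sigma)|$ for all
$\sigma\in[s,t]$. Therefore
\[
\La_h\rho(t)|\wh w^3(t)|\lesssim(1+I)E\Big(\La_h\rho(s)|\wh w^3(s)|
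+|q|\,\La_h|l|\int_\R\frac{|k|\,d\sigma}{|\xi(\sigma)|^3}\Big).
\]
The integral equals $2/(k^2+l^2)$, so the last term in the bracket is
$\lesssim|q|\le|(M\wh w)(s)|$. The first component is controlled by the other
two, since $\xi\cdot\wh w=0$ implies
\[
\La_x\rho|\wh w^1|\lesssim\rho|\eta||\wh w^2|+\rho|l||\wh w^3|
\lesssim\La^2|\wh w^2|+\La_h\rho|\wh w^3| .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}

On almost every characteristic $\wh F$ is locally integrable in time. Put
$g=|Me^\phi\wh w|$, $h=|Me^\phi\wh F|$ and $\theta(t)=I(0,t)$. Duhamel's formula
and Lemma \ref{lem:prop} give
\[
g(t)\lesssim e^{-\theta(t)/2}g(0)
+\int_0^te^{-(\theta(t)-\theta(s))/2}\,\frac{h(s)}{D(s)}\,d\theta(s).
\]
In the variable $\theta$, the last term is a convolution with
$e^{-\theta/2}\mathbf 1_{\theta>0}\in L^1\cap L^2$. Since $d\theta=D\,dt$,
Young's inequality yields
\begin{equation}\label{eq:char}
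\sup_{t\ge0}g^2+\int_0^\infty Dg^2\,dt\lesssim g(0)^2+\int_0^\infty D^{-1}h^2\,dt .
\end{equation}
We integrate over $\xi(0)$. The map $\xi(0)\mapsto\xi(t)$ preserves $d\xi$, and
$Me^\phi\lesssim\La^2$ at $t=0$, so we obtain the stated bound. Continuity of $w$
in $L^2$ follows from \eqref{eq:char} by dominated convergence, since
$f\mapsto f(x-ty,y,z)$ is a strongly continuous group on $L^2$. Finally, $w$ is
real and divergence free because the data are. \qed

\section{Anisotropic product estimates}

In this section and the next, $t$ is fixed and
\[
\|f\|_A=\|Af\|,\qquad A\in\{1,\ e^{\phi/2},\ e^\phi\}.
\]
The only property of $A$ that we use is $A(\xi+\xi')\le A(\xi)A(\xi')$, which
follows from \eqref{eq:sub}. For $A=1$, inequalities of the following kind appear
in \cite[Section 4]{WZ}.

\begin{Lemma}\label{lem:product}
Let $T\in\{\La_x,\La_h,\La\}$. Then
\begin{align}
\|\La^n(fg)\|_A&\lesssim\|\La^2f\|_A\|\La^ng\|_A\qquad\text{for }n=0,1,
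\label{eq:P0}\\
\|\La(fg)\|_A&\lesssim\|\La\La_xf\|_A\|\La\La_zg\|_A,\label{eq:P1}\\
\|T(fg)\|_A&\lesssim\|\La^2f\|_A\|\La_hTg\|_A,\label{eq:P2}\\
\|T(fg)\|_A&\lesssim\|\La_x\La_hf\|_A\|\La_yTg\|_A\qquad\text{if }T\ne\La,
\label{eq:P3}\\
\|\La(fg)\|_A&\lesssim\|\La_x\La_hf\|_A\|\La_y\La g\|_A
+\|\La\La_x\La_hf\|_A\|\La_yg\|_A,\label{eq:P4}\\
\|\La T(fg)\|_A&\lesssim\|\La^2f\|_A\|\La Tg\|_A\qquad\text{if }\pa_xf=0 .
\label{eq:P5}
\end{align}
\end{Lemma}

\begin{proof}
Since $A|\wh{fg}|\le(A|\wh f|)*(A|\wh g|)$, we may assume that $A=1$ and
$\wh f,\wh g\ge0$. Then \eqref{eq:P0} follows from $H^2\subset L^\infty$ and
$H^1\subset L^4$. Each symbol $T$ is subadditive, so
\begin{equation}\label{eq:Leibniz}
0\le\wh{T(fg)}\le\wh{(Tf)g}+\wh{f\,Tg}.
\end{equation}
For $J\subset\{x,y,z\}$, let $\La_J=\prod_{j\in J}\La_j$. The integral
$\int\La_J(\zeta)^{-2}\La_{J^c}(\xi-\zeta)^{-2}d\zeta$ splits into three
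convergent one-dimensional factors, and it does not depend on $\xi$. The
Cauchy--Schwarz inequality in the convolution $\wh f*\wh g$ therefore gives
\begin{equation}\label{eq:tensor}
\|fg\|\lesssim\|\La_Jf\|\|\La_{J^c}g\| .
\end{equation}
We apply this to the two terms in \eqref{eq:Leibniz}. For \eqref{eq:P1}, we use
\[
\|(\La f)g\|\lesssim\|\La_x\La f\|\|\La_y\La_zg\|,\qquad
\|f\La g\|\lesssim\|\La_x\La_yf\|\|\La_z\La g\| .
\]
For \eqref{eq:P2}, we use
\[
\|(Tf)g\|\lesssim\|\La_yTf\|\|\La_x\La_zg\|,\qquad
\|f\,Tg\|\lesssim\|\La^2f\|\|Tg\|,
\]
where the second bound is \eqref{eq:P0}. For \eqref{eq:P3} and \eqref{eq:P4}, we
use
\begin{align*}
\|f\,Tg\|&\lesssim\|\La_x\La_zf\|\|\La_yTg\|,&
\|(\La_xf)g\|&\lesssim\|\La_z\La_xf\|\|\La_x\La_yg\|,\\
\|(\La_hf)g\|&\lesssim\|\La_x\La_hf\|\|\La_y\La_zg\|,&
\|(\La f)g\|&\lesssim\|\La_x\La_z\La f\|\|\La_yg\| .
\end{align*}

Now let $\pa_xf=0$. Multiplication by $f$ commutes with $\La_x$, so
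\eqref{eq:P5} for $T=\La_x$ is a case of \eqref{eq:P0}. For the other two symbols
we have $\La_z\le T\le\La$, and \eqref{eq:Leibniz}, \eqref{eq:P1} and
\eqref{eq:P0} give
\[
\|\La T(fg)\|\lesssim\|\La Tf\|\|\La\La_zg\|+\|\La^2f\|\|\La Tg\|
\lesssim\|\La^2f\|\|\La Tg\| .\qedhere
\]
\end{proof}

\section{Nonlinear interactions}\label{sec:nonlinear}

In the next three lemmas, $a$ and $b$ are arbitrary vector fields. The bounds
\eqref{eq:M1}--\eqref{eq:M3} are used with $\|\cdot\|_A$ in place of $\|\cdot\|$.

\subsection{Interaction between the streak and the nonzero modes}

\begin{Lemma}\label{lem:streak}
The term $G$ of \eqref{eq:split} satisfies
\[
\big\||k|^{-\frac12}\La S\,G(a,b)\big\|_A\lesssim\frac m\mu
\Big(\|Ma\|_A\big\||k|^{\frac12}Mb\big\|_A
+\big\||k|^{\frac12}Ma\big\|_A\|Mb\|_A\Big).
\]
\end{Lemma}

\begin{proof}
Let $U$ be a function independent of $x$, and let $w$ be a vector field. We apply
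\eqref{eq:P5} to $Uw^i$ with $T=S_i$, and \eqref{eq:P1} to $(\pa_jU)w^j$ for
$j=2,3$. This gives
\[
\|\La S(Uw)\|_A+\|\La(w\cdot\na U)\|_A\lesssim\|\La^2U\|_A\|\La Sw\|_A .
\]
Multiplication by a function independent of $x$ commutes with multipliers that
depend only on $k$. Taking $(U,w)=(\ov a^1,|k|^{-1/2}\pa_xb_{\neq})$ and then
$(U,w)=(\ov b^1,|k|^{-1/2}\La_xa_{\neq})$, we bound the left side of the lemma by
a constant times
\[
\|\La^2\ov a^1\|_A\big\||k|^{\frac12}\La Sb_{\neq}\big\|_A
+\big\||k|^{\frac12}\La Sa_{\neq}\big\|_A\|\La^2\ov b^1\|_A .
\]
The streak costs $m$ by \eqref{eq:M3}, and the nonzero modes cost $\mu^{-1}$ by
\eqref{eq:M2}.
\end{proof}

\subsection{Interaction without the streak}

\begin{Lemma}\label{lem:nostreak}
We have
\[
\|S(\td a\cdot\na\td b)\|_A\lesssim\|Ma\|_A\|\na Mb\|_A+\|\na Ma\|_A\|Mb\|_A .
\]
\end{Lemma}

\begin{proof}
We estimate $S_i(\td a^j\pa_j\td b^i)$ for each $i$ and $j$. For $j=2$,
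\eqref{eq:P2} and \eqref{eq:M1} give
\[
\|S_i(a^2\pa_y\td b^i)\|_A\lesssim\|\La^2a^2\|_A\|\La_hS_i\pa_y\td b^i\|_A
\lesssim\|Ma\|_A\|\na Mb\|_A .
\]
For $j=1,3$, we have $\La_y|\xi_j|\le|\xi|\La_h$, so \eqref{eq:M1} gives
\[
\|\La_x\La_h\td a^j\|_A\|\La_yS_i\pa_j\td b^i\|_A\lesssim\|Ma\|_A\|\na Mb\|_A .
\]
By \eqref{eq:P3}, this settles $i=1,3$. For $i=2$ it bounds the first term in
\eqref{eq:P4}, and the second term is
\[
\|\La\La_x\La_h\td a^j\|_A\|\La_y\pa_jb^2\|_A
\lesssim\big(\|Ma\|_A+\|\na Ma\|_A\big)\min\big(\|Mb\|_A,\|\na Mb\|_A\big).
\qedhere
\]
\end{proof}

\subsection{Forcing of the zero mode}

\begin{Lemma}\label{lem:zero}
We have $\|\La\,\ov{a\cdot\na b}\|_A\lesssim m\|Ma\|_A\|\na Mb\|_A$.
\end{Lemma}

\begin{proof}
The field $a\cdot\na b$ has the same zero mode as
\[
a^2\pa_yb+\ov a^3\pa_z\ov b+a^1_{\neq}\pa_xb_{\neq}+a^3_{\neq}\pa_zb_{\neq}.
\]
We apply \eqref{eq:P0} to the first product and \eqref{eq:P1} to the other three:
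\begin{align*}
\|\La\,\ov{a\cdot\na b}\|_A\lesssim{}&
\|\La^2a^2\|_A\|\La\pa_yb\|_A+\|\La\La_z\ov a^3\|_A\|\La\pa_z\ov b\|_A\\
&+\|\La\La_xa^1_{\neq}\|_A\|\La\La_z\pa_xb_{\neq}\|_A
+\|\La\La_za^3_{\neq}\|_A\|\La\La_x\pa_zb_{\neq}\|_A .
\end{align*}
In the first line we use \eqref{eq:M1} for $a$ and \eqref{eq:M3} for $\na b$. The
second line is $\lesssim\|\La Sa\|_A\|\na\La_hS\td b\|_A$, and there we use
\eqref{eq:M3} for $a$ and \eqref{eq:M1} for $\na b$. Each product thus costs one
factor $m$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bilinear}}

Take $A=e^\phi$ and put
\[
R(t)=\|Ma\|_A\|D^{\frac12}Mb\|_A+\|D^{\frac12}Ma\|_A\|Mb\|_A .
\]
Since $\|R\|_{L^2(0,\infty)}\le2\|a\|_X\|b\|_X$, it is enough to show that
\begin{equation}\label{eq:goal}
\|D^{-\frac12}M\PP(a\cdot\na b)\|_A\lesssim\nu^{-1}R .
\end{equation}

\smallskip
{\bf Step 1. The pressure.} Let $W=\diag(W_1,W_2,W_3)$ equal $\La S$ for $k\ne0$
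and $M$ for $k=0$. Then $M\lesssim W\lesssim\La^2$, and $\La|\xi_j|\le W_j$ for
each $j$. If $(k,l)\ne0$, any vector field $F$ therefore satisfies
\[
|M(\wh F-\wh{\PP F})|\lesssim\La^2\frac{|\xi\cdot\wh F|}{|\xi|}
\lesssim\sum_j\La|\xi_j||\wh F^j|\lesssim|W\wh F| .
\]
If $k=l=0$, then $\PP$ only deletes the second component. In both cases
$|M\wh{\PP F}|\lesssim|W\wh F|$, so we may replace $M\PP$ by $W$ in
\eqref{eq:goal}.

\smallskip
{\bf Step 2. The streak.} Let $\lambda=\nu m/\mu$. By \eqref{eq:balance},
$D\gtrsim\lambda|k|$. Using this on both sides of Lemma \ref{lem:streak}, we get
\[
\|D^{-\frac12}WG(a,b)\|_A
\lesssim\lambda^{-\frac12}\big\||k|^{-\frac12}\La S\,G(a,b)\big\|_A
\lesssim\lambda^{-1}\frac m\mu R=\nu^{-1}R .
\]

\smallskip
{\bf Step 3. The remaining terms.} Let $N=a\cdot\na b-G(a,b)$. Since
$D\ge\frac12\nu|\xi|^2$, the bound $\|D^{-1/2}WN\|_A\lesssim\nu^{-1}R$ will follow
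from
\begin{equation}\label{eq:rest}
\big\||\xi|^{-1}WN\big\|_A\lesssim\|Ma\|_A\|\na Mb\|_A+\|\na Ma\|_A\|Mb\|_A .
\end{equation}
By \eqref{eq:split}, $N$ differs from $\td a\cdot\na\td b$ only in the zero mode
of its first component, and $\ov N=\ov{a\cdot\na b}$. By the definition of $W$,
the frequencies $|\xi|\ge1$ thus contribute at most a constant times
\[
\|S(\td a\cdot\na\td b)\|_A+m^{-1}\|\La\,\ov{a\cdot\na b}\|_A
\]
to the left side of \eqref{eq:rest}. Lemmas \ref{lem:nostreak} and
\ref{lem:zero} give the required bound for these two terms.

If $|\xi|<1$, then $k=l=0$ and $W\sim\diag(m^{-1},1,1)$. Since $\na\cdot a=0$, we
have $\wh N=i\eta\,\wh{a^2b}$ at these frequencies. By \eqref{eq:P0},
\eqref{eq:M1} and \eqref{eq:M3}, they contribute at most a constant times
\[
m^{-1}\|a^2b^1\|_A+\|a^2b^2\|_A+\|a^2b^3\|_A\lesssim\|\La^2a^2\|_A\|Mb\|_A .
\]
By \eqref{eq:mean}, $\wh a^2$ vanishes for $|\xi|<1$, and hence
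$\|\La^2a^2\|_A\le\|\na Ma\|_A$. This proves \eqref{eq:rest}, and with it
\eqref{eq:goal} and the proposition. \qed

\end{document}
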